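\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Lb}{\overline{L}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{The optimal rate of convergence in the continuum limit of non-dominated sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calder, Esedo\=glu and Hero proved that the rescaled Pareto ranks of $n$ random points in $\R^d$ converge uniformly to the solution of a Hamilton-Jacobi equation. We determine the optimal rate in their theorem, under their hypotheses, in every dimension and with no logarithmic loss. If the density has concave modulus of continuity $m$, the rate is $m(\rho)^{1/d}$, where $n\rho^dm(\rho)=1$. For positive densities on the cube we prove faster rates. In the plane their exponents are optimal, and for $C^{1,1}$ densities the rate $n^{-1/3}(\log n)^{2/3}$ is exact. In higher dimensions we gain a power of $n$ over the Bollob\'as--Brightwell estimate, even for the uniform density.
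\end{abstract}

\section{Introduction}

Consider independent samples $X_1,\dots,X_n$ from a density $f$ on $\R^d$, $d\ge2$, and write $x\leqq y$ when $x_i\le y_i$ for every $i$. We denote by $u_n(x)$ the largest size of a chain of samples that lie below $x$. The number $u_n(X_i)$ is the index of the Pareto front on which non-dominated sorting places $X_i$. Our subject is the distance between $n^{-1/d}u_n$ and its large sample limit.

For uniform samples from $[0,1]^d$, Hammersley~\cite{H} for $d=2$, and Bollob\'as and Winkler~\cite{BW} in general, proved that the longest chain has length $(c_d+o(1))n^{1/d}$ for a constant $c_d>0$. Bollob\'as and Brightwell~\cite{BB} bounded the error by $n^{1/(2d)}$ times logarithmic factors. In the plane, where $c_2=2$, Baik, Deift and Johansson~\cite{BDJ} showed that its true order is $n^{1/6}$. Deuschel and Zeitouni~\cite{DZ} expressed the limit for a non-uniform planar density through a variational problem. Calder, Esedo\=glu and Hero~\cite[Theorem~1]{CEH} treated all dimensions, and densities that may vanish and may jump across the boundary of a Lipschitz domain. They proved that $n^{-1/d}u_n\to c_dU$ uniformly, almost surely, where
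\[
U(x)=\sup_\gamma\int_0^1 \big(f(\gamma(t))\,\gamma_1'(t)\cdots\gamma_d'(t)\big)^{1/d}\,dt
\]
and $\gamma$ runs over the coordinatewise nondecreasing $C^1$ curves below $x$. They also characterized $U$ as a viscosity solution of $U_{x_1}\cdots U_{x_d}=d^{-d}f$. A second proof is in~\cite{C}.

Neither proof gives a rate, although the rate governs the accuracy of sorting by solving the equation, as proposed in~\cite{CEH2}. The best rates that we know for non-uniform densities are due to Cook and Calder~\cite{CC}, who assume that $f$ is positive and Lipschitz or $C^2$. Once a neighborhood of the coordinate hyperplanes is removed, their two one-sided bounds are of order $n^{-1/(4d)}$ and $n^{-1/(3d)}$, up to logarithms. On the whole cube their exponents are smaller.

The aim of this paper is to find the optimal rate in the full generality of~\cite{CEH}, and to improve the rates for positive densities. The results are stated in Section~\ref{sec:main}. Section~\ref{sec:var} contains the deterministic part of the proofs, Section~\ref{sec:const} treats constant densities, and Section~\ref{sec:proof} proves the upper bounds. The matching examples are in Section~\ref{sec:ex}.

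\subsection{Main results}\label{sec:main}

The hypotheses of \cite{CEH} are the following.
\begin{itemize}
\item[(H1)] $f$ vanishes outside $\Omega$, and $|f(x)-f(y)|\le m(|x-y|)$ on $\Omega$, where $m$ is continuous and nondecreasing with $m(0)=0$.
\item[(H2)] $\Omega$ is a bounded open subset of $(0,\infty)^d$ whose boundary is Lipschitz.
\end{itemize}
We take $m$ concave and not identically zero. This excludes no density, since $m$ may be capped at $m(\operatorname{diam}\Omega)$ and then replaced by a concave majorant. Define $\rho_n$, $\eps_n$ and the error $\Err_n$ by
\[
n\rho_n^d\,m(\rho_n)=1,\qquad \eps_n=m(\rho_n)^{1/d},\qquad
\Err_n=\|n^{-1/d}u_n-c_dU\|_{L^\infty(\R^d)}.
\]

\begin{theorem}\label{thm:main}
Assume (H1) and (H2). For every $k$ there is $C=C(d,\Omega,m,k)$ such that
\[
\P(\Err_n>C\eps_n)\le n^{-k}\qquad\text{for all } n\ge2.
\]
In particular $\Err_n=O(\eps_n)$ almost surely.
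\end{theorem}

As $\eps_n\to0$, this contains \cite[Theorem~1]{CEH}. For $m(t)=t^\alpha$ the rate is $n^{-\alpha/(d(d+\alpha))}$, so it is $n^{-1/(d(d+1))}$ for Lipschitz densities.

Convergence is faster when $f$ is positive and $\Omega$ is a cube. For $0<\alpha\le1$ we write $C^\alpha$ for $C^{0,\alpha}$, and for $1<\alpha\le2$ we write $C^\alpha$ for $C^{1,\alpha-1}$.

\begin{theorem}\label{thm:positive}
There are exponents $\chi_d\in(0,\frac12)$, with $\chi_2=\frac13$, for which the following holds. Let $0<\alpha\le2$, and let $f$ be a density on $[0,1]^d$ that is positive and of class $C^\alpha$ there. For every $k$ there is $C=C(d,\alpha,f,k)$ such that, for $n\ge2$,
\[
\P\Big(\Err_n>C\big(n^{-1/d}\log n\big)^{\theta}\Big)\le n^{-k},
\qquad\text{where}\quad \frac1\theta=\frac1{1-\chi_d}+\frac1\alpha-\frac12 .
\]
\end{theorem}

In the plane $\theta=\alpha/(1+\alpha)$. In every dimension the rate is faster than $n^{-2/(5d)}$ for Lipschitz densities and faster than $n^{-1/(2d)}$ for $C^{1,1}$ densities, in both cases by a power of $n$ and up to the boundary. Thus Theorem~\ref{thm:positive} improves on both \cite{CC} and \cite{BB}.

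\begin{theorem}\label{thm:sharp}
The following lower bounds hold with constants $c>0$.
\begin{itemize}
\item[(i)] For every $d$ and $m$ there are a constant $C$ and densities $f_n$ on $(0,1)^d$ with modulus $Cm$ such that $\P(\Err_n\ge c\eps_n)\to1$ for $n$ samples from $f_n$. For every positive sequence $a_n=o(\eps_n)$, a single density with modulus $Cm$ has $\limsup \Err_n/a_n=\infty$ almost surely.
\item[(ii)] For $d\ge3$, the uniform density on the convex polytope $\{x\in(0,1)^d:|x_1-x_2|<x_d\}$ satisfies $\P(\Err_n\ge cn^{-1/(d(d+1))})\to1$.
\item[(iii)] The uniform density on $[0,1]^2$ satisfies $\P(\Err_n\ge cn^{-1/3}(\log n)^{2/3})\to1$.
\item[(iv)] For $0<\alpha<2$, the density on $[0,1]^2$ proportional to $1-|(x_1-x_2)/2|^\alpha$ satisfies $\E\,\Err_n\ge cn^{-\alpha/(2+2\alpha)}(\log n)^{-10}$ for large $n$.
\end{itemize}
\end{theorem}

So Theorem~\ref{thm:main} is optimal up to the constant for every $d$ and $m$, and so is Theorem~\ref{thm:positive} for $d=\alpha=2$. Two gaps remain in Theorem~\ref{thm:positive}. For $d=2$ and $\alpha<2$ the exponent is optimal, but we do not determine the logarithmic factor. For $d\ge3$ our $\chi_d$ is not explicit, and we do not claim that it is optimal.

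\subsection{Motivation}

Here is an informal explanation of the rates. A density with modulus $m$ may contain a tube of width $\rho$ and height $m(\rho)$ around an increasing curve. The tube contributes about $m(\rho)^{1/d}$ to $U$. If $n\rho^dm(\rho)$ is small, it holds too few samples to realize this contribution. This accounts for $\eps_n$.

Now let $f$ be positive. A region of length $r$ carries chains of about $n^{1/d}r$ points, with relative fluctuations $(n^{1/d}r)^{\chi-1}$, where $\chi$ is the fluctuation exponent for constant densities. A sideways excursion of size $wr$ costs a fraction $w^2$ of the length. The variation of $f$ along a curve can be removed by reparametrizing each axis, so only the variation $(wr)^\alpha$ across the curve matters. Equating these three quantities gives the exponent $\theta$.

\section{Analysis of the variational problem}\label{sec:var}

Throughout, $c$ and $C$ are positive constants that may change from line to line. We write $\one=(1,\dots,1)$ and $\osc(x)=\max_ix_i-\min_ix_i$. A \emph{box} is a set $[a,b]=\{x:a\leqq x\leqq b\}$. A \emph{monotone curve} is a Lipschitz curve with nondecreasing coordinates, and an arc from $a$ to $b$ \emph{spans} $[a,b]$.

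\subsection{Basic properties}

For a bounded Borel function $\lambda\ge0$ and a box $P$, let
\[
J_\lambda(\gamma)=\int\big(\lambda(\gamma)\gamma_1'\cdots\gamma_d'\big)^{1/d}dt,\qquad
W(P)=W_\lambda(P)=\sup\{J_\lambda(\gamma):\gamma\text{ monotone in }P\}.
\]
We have $U(x)=W_f([0,x])$ for $x\geqq0$. Indeed, $f$ is lower semicontinuous under (H1), so smoothing a monotone curve and applying Fatou's lemma shows that $C^1$ curves give the same supremum. H\"older's inequality gives
\begin{equation}\label{eq:holder}
W(P)\le\big(|P|\sup\nolimits_P\lambda\big)^{1/d},
\end{equation}
with equality for constant $\lambda$. If boxes $P_j$ cover $\gamma$, then $J_\lambda(\gamma)\le\sum W(P_j)$. Call a sequence of boxes \emph{ordered} if the top corner of each is below the bottom corner of the next. For ordered boxes $P_j\subset P$ we have $\sum W(P_j)\le W(P)$. Moreover, $W$ is unchanged if we apply an increasing $C^1$ diffeomorphism to each coordinate and transport $\lambda$ as a density. Faces of boxes contribute nothing to $J_\lambda$.

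Let $x\geqq0$, $x\ne0$. Replacing its largest and smallest entries by their geometric mean, and applying the inequality of the means, we find
\begin{equation}\label{eq:amgm}
\frac1d\sum_ix_i-(x_1\cdots x_d)^{1/d}\ge\frac{\osc(x)^2}{4d\max_ix_i}.
\end{equation}
In particular,
\begin{equation}\label{eq:detour}
|[0,s]|^{1/d}+|[s,\one]|^{1/d}\le1-\frac{\osc(s)^2}{2d}\qquad\text{for } s\in[0,1]^d.
\end{equation}
Finally, $W_w^+(P)$ and $W_w^-(P)$ denote the values of $W(P)$ when $\lambda(x)$ is replaced by the supremum and the infimum of $\lambda$ over $\{y\in P:|y-x|_\infty<w\}$.

\subsection{Moving curves away from the boundary}\label{sec:bdry}

In the proof of Theorem~\ref{thm:main} we use $\rho_n$ as the unit of length. This leads to a large number $D$, the domain $G=D\Omega$, and a function $\lambda$ with
\begin{equation}\label{eq:scaled}
\lambda=0\text{ off }G,\qquad 0\le\lambda\le C_0D,\qquad|\lambda(x)-\lambda(y)|\le2+2|x-y|\text{ on }G.
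\end{equation}
In this subsection, constants depend only on $d$, $\Omega$ and $C_0$. By (H2), $\Omega$ has the uniform cone property. Hence there are $r_0>0$ and $M\ge1$ such that each cube $Q$ of side at most $r_0D$ has a vector $v$, $|v|_\infty\le M$, with
\begin{equation}\label{eq:cone}
y+wv+[-3w,3w]^d\subset G\qquad\text{for } y\in Q\cap G,\ 0<w\le r_0D.
\end{equation}
We first make a decomposition of Whitney type.

\begin{lemma}\label{lem:whitney}
There is a tiling $\cQ$ of $\R^d$ by closed dyadic cubes $Q$, with sides $F_Q\in[1,r_0D]$, such that
\begin{itemize}
\item[(i)] $\lambda\le CF_Q$ on $Q$, and $\lambda\ge F_Q$ on $Q\cap G$ if $F_Q>1$;
\item[(ii)] for every monotone curve $\gamma$, the cubes that meet $\gamma\cap G$ satisfy $\sum F_Q\le CD$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the dyadic cubes of side $F\in[1,r_0D]$ for which $F=1$ or $\lambda\ge F$ on $Q\cap G$, and let $\cQ$ consist of the maximal ones. If $2F_Q>r_0D$, then $\lambda\le C_0D\le CF_Q$. Otherwise the parent of $Q$ contains a point of $G$ where $\lambda<2F_Q$, and (i) follows from \eqref{eq:scaled}.

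For (ii), choose $x^Q\in Q\cap\gamma\cap G$, and let $I_Q$ be the interval of radius $F_Q/8$ about $\sum_ix^Q_i$. Suppose that $I_Q$ meets $I_{Q'}$ and $F_{Q'}<F_Q$. Since $\gamma$ is monotone, $|x^Q-x^{Q'}|\le F_Q/4$. Therefore
\[
F_Q\le\lambda(x^Q)\le CF_{Q'}+2+F_Q/2,
\]
and $F_Q\le CF_{Q'}$. So the cubes whose intervals contain a given number have comparable sides, and their distances are at most a constant times these sides. There are at most $C$ such cubes. All the $I_Q$ lie in an interval of length $CD$, which gives (ii).
\end{proof}

A curve that runs along $\partial G$ has to be pushed into $G$ before it can be compared with a chain. The next lemma does this with fixed endpoints, by a displacement that grows geometrically from both ends. Set $\beta=5/2$ if $d=2$ and $\beta=7/4$ if $d\ge3$, so that $\beta(1-1/d)\ge7/6$.

\begin{lemma}\label{lem:push}
Let $Q\in\cQ$ have side $F$, and let $\gamma$ be a monotone curve in $Q$ from $a$ to $b$. Then $\gamma$ can be cut into at most $C\log(2F)$ arcs, of which the first and last span boxes with shortest side at most $C$. To every other arc that spans a box $P$ of positive volume we can assign a number $w\in[1,F]$ and a box $\widetilde P\subset[a,b]$ so that
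\begin{itemize}
\item[(i)] the boxes $\widetilde P$ are ordered, and the numbers $w$ are powers of $1+1/M$, each used at most four times;
\item[(ii)] $P$ and $\widetilde P$ have shortest side at most $Cw^\beta$;
\item[(iii)] $W_w^+(P)\le W_w^-(\widetilde P)+CFw^{-1/6}$.
\end{itemize}
\end{lemma}
\begin{proof}
Set $w_j=(1+1/M)^j$ and $\eta_j=2Mw_j^\beta$. Let $a^0=a$, and let $a^j$ be the first point of $\gamma$ after $a^{j-1}$ for which $[a^{j-1},a^j]$ has shortest side $\eta_j$, if there is one. Define $b^j$ in the same way, going backwards from $b^0=b$. Let $N\ge0$ be the largest index for which $a^N$ and $b^N$ exist and $a^N\leqq b^N$. As $\eta_j\le F$ for $1\le j\le N$, we have $N\le C\log(2F)$.

There is a point $z$ of $\gamma$ between $a^N$ and $b^N$ such that $[a^N,z]$ and $[z,b^N]$ both have shortest side at most $\eta_{N+1}$. If $z=b^N$ fails, then $z=a^{N+1}$ works, by the maximality of $N$. We cut $\gamma$ at $a^1,\dots,a^N,z,b^N,\dots,b^1$. If $N=0$ we are done, so let $N\ge1$. Then $F>1$.

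Take $v$ from \eqref{eq:cone}. Move $a^j$ and $b^j$ by $w_jv$ for $1\le j\le N$, and move $z$ by $w_Nv$. Since
\[
|w_1v|_\infty\le\eta_1,\qquad |(w_j-w_{j-1})v|_\infty\le w_j\le\eta_j/2,
\]
the new points increase and lie in $[a,b]$. They span the boxes $\widetilde P$. We assign $w=w_j$ to $[a^{j-1},a^j]$ and $[b^j,b^{j-1}]$ for $2\le j\le N$, and $w=w_N$ to the two middle boxes, which are only translated. Then (i) and (ii) hold.

Let $A$ be the increasing, coordinatewise affine map of $P$ onto $\widetilde P$. Its slopes are at least $1-w^{1-\beta}$, and $|Ax-x-wv|_\infty\le w$ on $P$. Suppose that $x,y\in P$ and $y'\in\widetilde P$ satisfy $|y-x|_\infty<w$, $|y'-Ax|_\infty<w$ and $\lambda(y)>0$. Then $y'\in G$ by \eqref{eq:cone}. Since $\lambda(y)\ge F\ge w^\beta$,
\[
\lambda(y')\ge\lambda(y)-Cw\ge(1-Cw^{1-\beta})\lambda(y).
\]
Mapping curves by $A$, we get $W_w^-(\widetilde P)\ge(1-Cw^{1-\beta})W_w^+(P)$. By \eqref{eq:holder} and (ii), $W_w^+(P)\le CFw^{\beta/d}$, and (iii) follows.
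\end{proof}

\subsection{Flattening a positive density}

The following change of variables plays the role of Fermi coordinates along a geodesic, while preserving the partial order.

\begin{lemma}\label{lem:flat}
Let $f$ be as in Theorem~\ref{thm:positive}. There is $c_1\in(0,1)$ with the following property. Let $\lambda$ be a positive multiple of $f$, let $0<w\le1$, and let $P\subset[0,1]^d$ be a box of positive volume with sides at most $r=c_1w^{(2-\alpha)/\alpha}$. Then there are increasing $C^1$ changes of the coordinates that take $P$ to $[0,1]^d$ and $\lambda$ to $S^de^{\psi}$, where $S>0$ is a constant and
\begin{equation}\label{eq:psi}
|\psi(s)|\le\tfrac18\max(w,\osc(s))^2.
\end{equation}
Moreover, $|W(P)-S|\le Sw^2$.
\end{lemma}
\begin{proof}
After an affine change of coordinates, $P=[0,1]^d$ and $\lambda=e^\phi$. If $\alpha\le1$, the $\alpha$-H\"older seminorm of $\phi$ is at most $Cr^\alpha$. If $\alpha>1$, then $|\nabla\phi|\le Cr$ and the $(\alpha-1)$-H\"older seminorm of $\nabla\phi$ is at most $Cr^\alpha$.

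Given continuous functions $\phi_1,\dots,\phi_d$ on $[0,1]$, put
\[
\Phi_i(t)=\int_0^te^{\phi_i}\Big/\int_0^1e^{\phi_i},\qquad S^d=\prod_i\int_0^1e^{\phi_i},\qquad \Psi(x)=\phi(x)-\sum_i\phi_i(x_i).
\]
In the coordinates $s_i=\Phi_i(x_i)$ the density is $S^de^{\psi(s)}$, with $\psi(s)=\Psi(x)$. For small $c_1$, each $\phi_i$ used below varies by less than $\log2$, so that $\frac12\le\Phi_i'\le2$. We claim that the $\phi_i$ can be chosen with
\begin{equation}\label{eq:claim}
|\psi(s)|\le Cr^\alpha\osc(s)^\alpha.
\end{equation}

For $\alpha\le1$ take $\phi_i(t)=\phi(t\one)/d$. Then $|\Psi(x)|\le Cr^\alpha\osc(x)^\alpha$. The $\Phi_i$ coincide, so $\osc(x)\le2\osc(s)$.

For $\alpha>1$, consider the curves $\gamma:[0,1]\to[0,1]^d$ from $0$ to $\one$ whose coordinates have all difference quotients in $[\frac12,2]$. They form a convex set that is compact in the uniform norm. For such a curve let
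\[
\phi_i(t)=\frac{\phi(0)}d+\int_0^t\partial_i\phi\big(\gamma(\gamma_i^{-1}(y))\big)\,dy.
\]
The map $\gamma\mapsto(\Phi_1^{-1},\dots,\Phi_d^{-1})$ takes this set continuously into itself, so it has a fixed point $\gamma$ by Schauder's theorem. By construction $\nabla\Psi$ vanishes along $\gamma$, and hence so does $\Psi$. The $(\alpha-1)$-H\"older seminorm of $\nabla\Psi$ is at most $Cr^\alpha$. The point $x=(\gamma_i(s_i))_i$ is within $C\osc(s)$ of $\gamma(s_1)$, and \eqref{eq:claim} follows.

For small $c_1$, \eqref{eq:claim} implies \eqref{eq:psi}. The diagonal gives $W(P)\ge S(1-w^2)$. For the upper bound, take a monotone curve in the new coordinates, and let $t$ be the maximum of $\osc$ on it. If $t\le w$, its energy is at most $Se^{w^2/(8d)}\le S(1+w^2)$. If $t>w$, then \eqref{eq:holder} and \eqref{eq:detour} bound its energy by $Se^{t^2/(8d)}(1-t^2/(2d))\le S$.
\end{proof}

\section{Fluctuations for constant densities}\label{sec:const}

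Take a Poisson process of intensity $\lambda$. Let $L([a,b])=L_\lambda([a,b])$ be the length of a longest chain among its points $x$ with $a_i<x_i\le b_i$ for all $i$. Both $L$ and $\Lb=\E L$ increase with the box and are superadditive over ordered boxes. A \emph{geodesic} of $[a,b]$ is the polygon from $a$ to $b$ through a longest chain, selected by a fixed measurable rule. Almost surely, whenever a geodesic is cut into arcs, $L([a,b])$ is the sum of $L$ over the boxes that they span. We couple different intensities so that the process increases with $\lambda$.

For a random variable $X$ let $\|X\|=\inf\{a>0:\E e^{|X|/a}\le2\}$. This is a norm. It satisfies $\P(|X|>t\|X\|)\le2e^{-t}$ and $\|\max_{j\le N}|X_j|\|\le C\log(2N)\max_j\|X_j\|$.

\subsection{Basic estimates}

If $\lambda$ is constant on $P$ and $\lambda|P|=T^d$, the law of $L(P)$ depends only on $T$. Let $\Lambda(T)$ have this law. By \cite{H,BW}, $\E\Lambda(T)/T\to c_d$, and superadditivity gives $\E\Lambda(T)\le c_dT$. Hence for general $\lambda$,
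\begin{equation}\label{eq:mean}
\Lb(P)\le c_d\big(|P|\sup\nolimits_P\lambda\big)^{1/d}.
\end{equation}
We use two further published results. First, the length of a longest chain is a configuration function in the sense of Boucheron, Lugosi and Massart~\cite{BLM}, so
\begin{equation}\label{eq:blm}
\P\big(|L(P)-\Lb(P)|\ge t\big)\le2\exp\Big(-\frac{t^2}{2\Lb(P)+t}\Big).
\end{equation}
Their inequality concerns finitely many independent variables, and passes to a Poisson process by binomial approximation. Second, for $d=2$, $T\ge1$ and $t\ge0$, \cite[Lemma~7.1]{BDJ} gives
\begin{equation}\label{eq:bdj}
\P(\Lambda(T)\ge2T+t)\le Ce^{-c\min(t^{3/2}T^{-1/2},\,t)},\qquad
\P(\Lambda(T)\le2T-t)\le Ce^{-ct^3/T}.
\end{equation}
By the same paper, $T^{-1/3}(\Lambda(T)-2T)$ converges in law to the Tracy--Widom distribution, which has negative mean and full support. By \eqref{eq:bdj} the means converge too.

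To make estimates uniform over boxes we use a \emph{net}. Suppose that $|Q|\sup_Q\lambda\le N$ for a box $Q$ and an integer $N\geq1$, and divide each side of $Q$ into $N$ equal parts. There are at most $(N+1)^{2d}$ grid boxes. Every box $P\subset Q$ lies between grid boxes $P^-\subset P\subset P^+$, with $P^-$ possibly empty, such that $P^+\setminus P^-$ is covered by $2d$ boxes of volume at most $|Q|/N$. By \eqref{eq:holder} and \eqref{eq:mean}, $W$ and $\Lb$ change by at most $C$ between $P^-$ and $P^+$. Thus a bound on $|L-\Lb|$ or $|L-c_dW|$ for grid boxes extends to all boxes at the cost of an additive constant.

\begin{lemma}\label{lem:Y}
Let $T\ge2$ and $Y(Q)=\sup_{P\subset Q}|L(P)-\Lb(P)|$. If $|Q|\sup_Q\lambda\le T^d$, then $\|Y(Q)\|\le CT^{1/2}\log T$. Also $\|\Lambda(T)-c_dT\|\le CT^{1/2}\log T$.
\end{lemma}
\begin{proof}
The first bound follows from \eqref{eq:mean}, \eqref{eq:blm} and the net. The second is a form of the estimate in \cite{BB}. Take $\lambda=1$ and cut a geodesic of $[0,2T\one]$ where $\sum x_i=dT$. Both boxes have volume at most $T^d$, so $\E\Lambda(2T)\le2\E\Lambda(T)+CT^{1/2}\log T$ by the first bound. Iterating gives $c_dT\le\E\Lambda(T)+CT^{1/2}\log T$, and \eqref{eq:blm} finishes the proof.
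\end{proof}

The next lemma is a standard counting argument; compare \cite{M,AB}.

\begin{lemma}\label{lem:paths}
Let $Z_v\ge0$, $v\in\Z^d$, satisfy $\|Z_v\|\le1$, and let $N\ge1$. Consider a family of sequences of distinct sites with $|v_1|_1+\sum|v_{i+1}-v_i|_1\le N$, such that the variables along each sequence are independent. Then the maxima of $\sum Z_{v_i}^2$ and $\sum Z_{v_i}$ over the family have $L^4$ norm at most $CN$.
\end{lemma}
\begin{proof}
Let $N_t$ be the largest number of sites with $Z_v>t$ on one sequence. For $j\le N+1$ there are at most $(CN/j)^{dj}$ subsequences with $j$ terms. So $\P(N_t\ge j)\le(x/j)^{dj}$, where $x=CNe^{-t/d}$. Hence $\E N_t^4\le C(x+x^4)$, and $\|N_t\|_{L^4}\le CNe^{-t/(4d)}$. The two sums are at most $\int_0^\infty2tN_t\,dt$ and $\int_0^\infty N_t\,dt$.
\end{proof}

\subsection{A power saving}\label{sec:power}

This subsection is needed only for Theorem~\ref{thm:positive} with $d\ge3$.

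\begin{theorem}\label{thm:power}
For every $d\ge2$ there are $\chi<\frac12$ and $C$ such that $\|\Lambda(T)-c_dT\|\le CT^\chi$ for $T\ge1$.
\end{theorem}

Armstrong and Bou-Rabee~\cite{AB} proved the analogous statement for rotationally invariant first-passage percolation, following a planar variance bound of Basu, Sidoravicius and Sly~\cite{BSS}. We take from them the comparison of scales and the chaining argument, and from Benjamini, Kalai and Schramm~\cite{BKS} the averaging over translations. In place of the modified Poincar\'e inequality of \cite{AB}, we use an entropy bound to show that the first level of an orthogonal expansion vanishes. That this forces the expansion to have unbounded degree is an idea from Tsirelson's theory of black noise~\cite{T}.

Suppose that the theorem fails. Let $q(S)=1+\|\Lambda(S)-c_dS\|$, so that $q(S)\le C(1+S)^{11/20}$ by Lemma~\ref{lem:Y}. For each $\chi\in[\frac25,\frac12)$ there are arbitrarily large $T'$ with $q(S)S^{-\chi}\le2q(T')T'^{-\chi}$ for $1\le S\le T'$. Choose $T\ge T'$ with $q(S)S^{-3/5}\le2q(T)T^{-3/5}$ for all $S\ge T'$. Then, with $A=q(T)$,
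\begin{equation}\label{eq:record}
q(tT)\le4A\max(t^\chi,t^{3/5})\qquad\text{for } t\ge1/T.
\end{equation}
We fix a sequence of such pairs with $T\to\infty$ and $\chi\to\frac12$, and take all limits in $T$ along it. Note that $A\ge T^\chi/4\to\infty$ and $A/T\to0$.

Take $\lambda=1$, and let $H=\{x:\sum x_i=0\}$. We write $(t,x)\in\R\times H$ for the point $tT\one+\sqrt{TA}\,x$, and call $t$ its time. For points $p=(s,x)\leqq p'=(s+t,x+y)$, put
\[
\cL(p,p')=\frac{L([p,p'])-c_dtT}A,\qquad \Delta(p,p')=\frac{L([p,p'])-c_d|[p,p']|^{1/d}}A,\qquad g=\Delta-\cL.
\]
The function $g$ is deterministic. By \eqref{eq:amgm} and Taylor's theorem,
\begin{equation}\label{eq:g}
g(p,p')\ge c\frac{|y|^2}t,\qquad g(p,p')=\frac{c_d}{2d}\frac{|y|^2}t+t\cdot o(1),
\end{equation}
where the second relation holds as $T\to\infty$, uniformly for bounded slopes $y/t$. Pairs of bounded slope are ordered for large $T$. By \eqref{eq:record},
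\begin{equation}\label{eq:Delta}
\|\Delta(p,p')\|\le C\max(T^{-\chi},t^\chi,t^{3/5}).
\end{equation}
A \emph{$\tau$-cell} is a cube of the grid of mesh $\tau^{3/4}$ in $H$.

\begin{lemma}\label{lem:cells}
Fix $0<\tau\le1$ and $R>0$. For large $T$, each of the following variables has norm at most $C\tau^{1/2}$, where $c$ and $C$ depend only on $d$.
\begin{itemize}
\item[(a)] For a given slope $|v|\le R$, the supremum of $(-\Delta((0,0),(t,tv+y)))_+$ over $\tau\le t\le2\tau$ and $|y|\le2d\tau^{3/4}$.
\item[(b)] For given $\tau$-cells $B,B'$ at distance at most $R$, the supremum of $|\Delta((0,x),(\tau,y))|$ over $x\in B$, $y\in B'$.
\item[(c)] For a given $\tau$-cell $B$, the supremum of $(\cL((s,x),(t,y))+c|y-x|^2/\tau)_+$ over all ordered pairs with $s,t\in[0,\tau]$ and $x\in B$.
\end{itemize}
For fixed $\tau>1$, the norm in (c) is bounded as $T\to\infty$.
\end{lemma}

By symmetry the bounds also hold after translation, and after reflection through a point. The latter changes our convention on faces, which affects $\cL$ by only $O(1/A)$.

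\begin{proof}
(a) Choose nested dyadic subintervals of $[\tau,2\tau]$ that contain $t$ and have lengths $2^{-j}\tau$. Let $t_j$ be the left endpoint of the $j$th one minus its length. Let $y_0=0$, and for $j\ge1$ let $y_j$ be $y$ rounded to mesh $2^{-j}\tau^{3/4}$. Go through the points $(t_j,t_jv+y_j)$ until $2^{-j}\tau\le1/T$, and then go directly to the target.

Every step has slope within $C\tau^{-1/4}$ of $v$. By \eqref{eq:g}, the sum of $g$ over the steps exceeds its value on the whole pair by at most $C\tau^{1/2}$, since the terms linear in $v$ telescope. There are at most $C2^{2dj}$ possibilities for step $j$, so by \eqref{eq:Delta} the maximum of $|\Delta|$ over them has norm at most $C(1+j)(2^{-j}\tau)^\chi$. The last step has $\Delta\ge-C/A$. Now use the superadditivity of $\cL$, sum over $j$, and recall that $\chi\to\frac12$.

(b) For the lower bound on $\Delta$, pass through the midpoint of the segment joining the centers of the cells, and apply (a) twice with $\tau/2$. For the upper bound, extend this segment by time $\tau$ at both ends, to points $p^-$ and $p^+$. For $p,p'$ in the two cells, superadditivity and \eqref{eq:g} give
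\begin{equation}\label{eq:back}
\Delta(p,p')\le\Delta(p^-,p^+)-\Delta(p^-,p)-\Delta(p',p^+)+C\tau^{1/2}.
\end{equation}
Apply \eqref{eq:Delta} and (a). Note that \eqref{eq:back} also holds when the cells are separated by any fixed time greater than $\tau$.

(c) Let $y$ lie in the cell displaced from $B$ by $k\in\Z^{d-1}$ grid steps. Let $p^-$ be the center of $B$ at time $-\tau$, and $p^+$ the center of the other cell at time $2\tau$. Superadditivity, (a) with $v=0$, \eqref{eq:Delta} and the first part of \eqref{eq:g} give $\cL((s,x),(t,y))\le\tau^{1/2}(Z_k-c|k|^2)$, where $\|Z_k\|\le C$. A union bound over $k$ proves (c), after decreasing $c$. The same proofs of (a) and (c) apply for $\tau>1$, with $C$ depending on $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $X=\cL((0,0),(1,0))$, so that $\|X\|=1-1/A\to1$. We will show that $\|X\|\le\frac12$ for large $T$. Write the geodesic as $(t,\gamma(t))$. Applying Lemma~\ref{lem:cells}(c) with $\tau=1$ from both ends gives
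\begin{equation}\label{eq:local}
\big\|\sup\nolimits_t|\gamma(t)|^2\big\|\le C.
\end{equation}

Let $K$ be a power of $2^{40}$, and divide the times $[0,1]$ into $K$ equal slabs. We always let $T\to\infty$ before $K\to\infty$. Call the configuration \emph{good} if $|X|\le\log^2K$, $\sup|\gamma|\le\log K$, and the following holds for each $\tau\in\{K^{-1},K^{-1/2},K^{-1/40}\}$: the suprema in (b) and (c) are at most $\tau^{1/2}\log^2K$, for all time intervals $[i\tau,(i+1)\tau]\subset[0,1]$ and all cells within $2\log K$ of $0$. For large $K$, and then large $T$, this has probability at least $1-K^{-100}$.

Let $X^{(i)}$ be the value of $X$ after slab $i$ is resampled. Let $X=\sum_SX_S$ be the Hoeffding decomposition, indexed by the sets $S$ of slabs. Then
\[
\cI_K:=\sum_i\E(X-X^{(i)})_+^2=\sum_S|S|\,\E X_S^2.
\]
Put $a_K=\limsup_{T\to\infty}\cI_K$. Note that $\cI_1=\Var X$.

\medskip\noindent\emph{Step 1: $a_K$ is bounded.}
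Let $\tau=1/K$. Let $\Delta_i$ be the value of $\Delta$ on the arc of the geodesic in slab $i$, and let $s_i\tau^{3/4}$ be the length of its displacement in $H$. Keeping the endpoints of this arc shows that $X-X^{(i)}\le\Delta_i-\Delta_i'$, where $\Delta_i'$ is computed in the new slab. By independence and \eqref{eq:Delta}, $\E\Delta_i'^2\le C/K$. Configurations that are not good contribute $o(1)$ to $\cI_K$, by the Cauchy--Schwarz inequality. So it is enough to bound the mean of $\sum(\Delta_i)_+^2$ on good configurations.

For a cell $B$, let $Z_{i,B}$ be the supremum of $(\tau^{-1/2}\Delta-\tau^{-3/4}|y-x|)_+$ over the crossings of slab $i$ from $x\in B$ to $y$ with $|y-x|\le2\log K$. It depends only on slab $i$, and $\|Z_{i,B}\|\le C$ by (b) and a union bound. Write $Z_i$ for its value at the cell where the geodesic enters slab $i$, and let $V=1+K^{-1}\sum s_i^2$. On good configurations $\Delta_i\le\tau^{1/2}(Z_i+s_i)$, and \eqref{eq:g} gives $X\le\tau^{1/2}\sum(Z_i+s_i-cs_i^2)$. Hence
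\[
V\le C\Big(1+|X|+K^{-1}\sum Z_i^2\Big).
\]
The sites $(i,B)$ visited by the geodesic form a sequence in $\Z^d$ of total length at most $CKV^{1/2}$. Let $M_j$ be the maximum of $\sum_i Z_{i,B_i}^2$ over sequences of total length at most $2^jK$, and let $Y=K^{-1}\sum_{j\ge0}2^{-3j/2}M_j$. Then $\E Y^4\le C$ by Lemma~\ref{lem:paths}, and $K^{-1}\sum Z_i^2\le CYV^{3/4}$. By Young's inequality, $V$ and $K^{-1}\sum Z_i^2$ are at most $C(1+|X|+Y^4)$. So is $\sum(\Delta_i)_+^2$, as required.

\medskip\noindent\emph{Step 2: the first level vanishes.}
Fix a power $K_1$ of $2^{40}$ and one of the $K_1$ coarse slabs, $I$. Let $\xi$ be the configuration outside $I$, and let $\omega_i$ be the configurations in those of the $K$ fine slabs that make up $I$. Let $\pi_I$ be the orthogonal projection onto the terms for which $S$ contains exactly one fine slab of $I$. We claim that
\begin{equation}\label{eq:first}
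\lim_{K\to\infty}\limsup_{T\to\infty}\E(\pi_IX)^2=0.
\end{equation}

Let $w=K^{-1/10}$, $M=K^{1/20}$, and fix a unit vector $e\in H$. For $z\in\{jwe:0\le j<M\}$, let $X^z$ and $\gamma^z$ be the value and the geodesic obtained after translating the Poisson points in $I$ by $(0,z)$. We build a competitor for $X^z$ by translating the part of $\gamma$ in $I$ and reconnecting it during the first and last $\tau=K^{-1/40}$ units of time in $I$. On good configurations, (b) and \eqref{eq:g} give
\[
X-X^z\le4\tau^{1/2}\log^2K+C\tau^{-1}|z|\log K+o(1),
\]
which tends to $0$ since $|z|\le K^{-1/20}$. The variables $X$ and $X^z$ have the same law and bounded norm. So $\E|X-X^z|=2\E(X-X^z)_+\to0$, and $X-X^z\to0$ in $L^2$, uniformly in $z$. It is therefore enough to prove \eqref{eq:first} for the average of the $X^z$. Taking $z$ uniform and independent of everything else, we must show that
\begin{equation}\label{eq:first2}
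\sum_i\E\Var\big(\E[X^z\mid\xi,\omega_i]\ \big|\ \xi\big)\to0.
\end{equation}

Now let $\tau=K^{-1/2}$, $s\in\tau\Z$ and $s\le t\le s+\tau$. On a good configuration, cutting the geodesic at $t$ and at the multiples of $\tau$, and using (c), gives
\[
X\le(\tau^{-1}+1)\tau^{1/2}\log^2K-c|\gamma(t)-\gamma(s)|^2/\tau.
\]
Hence $|\gamma(t)-\gamma(s)|\le CK^{-1/8}\log K<w$.

Divide $H$ into the strips $\{kw\le x\cdot e<(k+1)w\}$. If the translated configuration is good, let $\Gamma$ list the indices of the strips that contain $\gamma^z(s)-z$ at the times $s\in\tau\Z$ of $I$. Otherwise let $\Gamma=*$. Then $\Gamma$ has entropy at most $CK^{1/2}\log K$. Let $E_{i,k}$ be the event that $\Gamma\ne*$ and that the last entry of $\Gamma$ at or before the start of slab $i$ is within $1$ of $k$. For each $i$, at most three of these events occur. The translated configuration is independent of $z$, so $\P(E_{i,k}\mid\xi)\le3/M$.

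Given $\xi$, the $\omega_i$ are independent. So their conditional mutual informations with $\Gamma$ sum to at most the entropy of $\Gamma$. By Pinsker's inequality, the quantities $\delta_i=\sup_k|\P(E_{i,k}\mid\xi,\omega_i)-\P(E_{i,k}\mid\xi)|$ satisfy $\sum_i\E\delta_i^2\le CK^{1/2}\log K$. Consequently
\begin{equation}\label{eq:collision}
\sum_{i,k}\E\big[\P(E_{i,k}\mid\xi,\omega_i)^2\big]\le3\sum_i\Big(\frac3M+\E\delta_i\Big)\le CK^{19/20}.
\end{equation}

Resample the part of $\omega_i$ in strip $k$, and let $D_{i,k}$ be the positive part of the resulting decrease in $X^z$. It vanishes unless $\gamma^z-z$ visits strip $k$ in slab $i$. If the translated configuration is good both before and after resampling, then keeping the endpoints of the arc in slab $i$ gives
\[
D_{i,k}\le2K^{-1/2}\log^2K\cdot1_{E_{i,k}}.
\]
By H\"older's inequality, the remaining configurations contribute at most $CK^{-25}\P(D_{i,k}>0)^{1/4}$ to $\E D_{i,k}^2$. By \eqref{eq:local}, these contributions sum over $i$ and $k$ to at most $CK^{-23}$. We apply the Efron--Stein inequality over the strips to each variance in \eqref{eq:first2}. By \eqref{eq:collision}, the sum in \eqref{eq:first2} is at most $CK^{-1/20}\log^4K$. This proves \eqref{eq:first}.

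\medskip\noindent\emph{Step 3: $X\to0$ in probability.}
For every $S$,
\[
|S|\ge2\#\{I:S\cap I\ne\varnothing\}-\#\{I:|S\cap I|=1\}.
\]
Thus $\cI_K\ge2\cI_{K_1}-\sum_I\E(\pi_IX)^2$, and \eqref{eq:first} gives $\sup_Ka_K\ge2a_{K_1}$ for every $K_1$. The supremum is finite by Step~1, so it is $0$. In particular $\Var X\to0$.

Since $\E X\le0$, every subsequence has a further subsequence along which $X\to-\mu$ in probability for some $\mu\ge0$. We show that $\mu=0$. For a fixed pair of points at time distance $1$, $\Delta$ has the law of $(\Lambda(S)-c_dS)/A$, with $0\le T-S=O(A)$. We can couple so that $\Lambda(S)+\Lambda(T-S)\le\Lambda(T)$, and $q(T-S)=o(A)$. Hence $\Delta\le-\mu+o(1)$ in probability for each such pair.

Fix an integer $N\ge1$ and $\tau\le\frac14$, and consider the geodesic from $(0,0)$ to $(N(1-2\tau),0)$. By \eqref{eq:Delta} and (c), with probability at least $\frac34$ its value $\cL$ is at least $-CN^{3/5}$ and it stays in $|x|\le R$, where $R=R(N)\geq 1$. Cut it into $N$ arcs of duration $1-2\tau$. Apply \eqref{eq:back}, in which $p^-$ and $p^+$ are now at time distance $1$, to the finitely many possible pairs of $\tau$-cells. By (a), with probability at least $\frac34$ every arc has
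\[
\cL\le\Delta\le-\mu+C\tau^{1/2}\log(NR/\tau)
\]
if the geodesic stays in $|x|\le R$. Therefore $\mu\le CN^{-2/5}+C\tau^{1/2}\log(NR/\tau)$. Let $\tau\to0$ and then $N\to\infty$.

\medskip\noindent\emph{Step 4: exponential moments.}
Fix $K$ so large that the norms in \eqref{eq:Delta} and (c), for $t=\tau=1/K$, are at most $\frac14$ for large $T$. Concatenating $K$ independent pieces along the diagonal gives $\E e^{-4X}\le2^K$. Using (c) in each slab, and summing over the sequences of cells that the geodesic may visit, gives
\[
\E e^{4X}\le\Big(2\sum_{B'}e^{-4cK\dist(B,B')^2}\Big)^K<\infty,
\]
where $B$ is any one cell. Both bounds are independent of $T$. With Step~3 they imply $\E e^{2|X|}\to1$. Hence $\|X\|\le\frac12$ for large $T$, which is a contradiction.
\end{proof}

\section{Large sample error bounds for $u_n$}\label{sec:proof}

It suffices to treat Poisson processes. Let $n_\pm=n\pm\sqrt n\log n$. By stopping the sequence of samples at Poisson times with means $n_\pm$, we obtain
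\begin{equation}\label{eq:sandwich}
L_{n_-f}([0,x])\le u_n(x)\le L_{n_+f}([0,x])\qquad\text{for all } x\geqq0,
\end{equation}
with probability at least $1-2e^{-c\log^2n}$. Also $W_{n_\pm f}([0,x])=n^{1/d}U(x)+O(\log n)$. If $\Omega\subset[0,R]^d$, only $x\in[0,R]^d$ need be considered. We may assume that $n$ is large.

\subsection{Continuous densities on $\Omega$}

Set $\kappa=2/5$ if $d=2$ and $\kappa=3/5$ if $d\ge3$. Then $\kappa(1+\beta/d)\le19/20$. By \eqref{eq:bdj} and Lemma~\ref{lem:Y},
\begin{equation}\label{eq:kappa}
\|\Lambda(S)-c_dS\|\le C\tau^\kappa/\log\tau\qquad\text{for }\tau\ge2,\ 0\le S\le3\tau.
\end{equation}
The following lemma is a quantitative form of the skeleton argument in \cite{DZ,CEH}.

\begin{lemma}\label{lem:box}
Let $P$ have positive sides at most $F$, let $|P|\sup_P\lambda\le T^d$, and let $0<w\le F$. Then
\[
c_dW_w^-(P)-E\le\Lb(P)\le c_dW_w^+(P)+E,\qquad\text{where } E=C\frac Fw\Big(1+\frac{Tw}F\Big)^\kappa.
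\]
\end{lemma}
\begin{proof}
Map $P$ affinely to $[0,1]^d$, so that $\lambda\le T^d$. Let $N=\lceil4F/w\rceil$ and $\tau=2+T/N$. Points within $3/N$ of each other in the maximum norm were originally at distance less than $w$. We prove both bounds with error $CN\tau^\kappa$.

For the lower bound, cut a monotone curve into at most $dN$ arcs that span boxes $B_j$ with sides at most $1/N$. Let $S_j=(|B_j|\inf_{B_j}\lambda)^{1/d}\le\tau$. The energy of the curve in the definition of $W^-_w$ is at most $\sum S_j$, while $\Lb(P)\ge\sum\E\Lambda(S_j)$. Now apply \eqref{eq:kappa}.

For the upper bound, let $\delta=1/(N\lceil\tau\rceil^d)$. Take the points of a geodesic where $\sum_ix_i=j/N$, $0\le j\le dN$, and round them down to points $y^j\in\delta\Z^d$. There are at most $e^{CN\log\tau}$ possible sequences $(y^j)$.

Fix one of them, and put $B_j=[y^{j-1},y^j+\delta\one]\cap[0,1]^d$ and $S_j=(|B_j|\sup_{B_j}\lambda)^{1/d}$. The sides of $B_j$ are at most $3/N$, so $S_j\le3\tau$. The volume of $B_j$ exceeds that of $[y^{j-1},y^j]$ by at most $C\delta N^{1-d}\le CT^{-d}$. Hence the polygon through the $y^j$ shows that $\sum S_j\le W_w^+(P)+CN$.

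Let $L_j$ be the length of a longest chain in $B_j\cap\{j-1<N\sum_ix_i\le j\}$. These variables are independent, and $L_j$ is stochastically dominated by $\Lambda(S_j)$. By \eqref{eq:kappa},
\[
\E\exp\Big(c\tau^{-\kappa}\log\tau\sum_j(L_j-c_dS_j)_+\Big)\le2^{dN}.
\]
By Jensen's inequality, the maximum of $\sum_j(L_j-c_dS_j)_+$ over all sequences has mean at most $CN\tau^\kappa$. Finally, $L(P)\le\sum L_j$ for the sequence of the geodesic.
\end{proof}

\begin{lemma}\label{lem:cube}
In the setting of Section~\ref{sec:bdry}, let $Q\in\cQ$ have side $F$. Almost surely, for all boxes $B\subset Q$,
\[
c_dW(B)\le\Lb(B)+CF,\qquad L(B)\le c_dW(B)+CF+C\log(2F)\,Y(Q).
\]
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:push} to a monotone curve that spans $B$. On the first and last boxes, $W$ and $\Lb$ are at most $CF$, by \eqref{eq:holder} and \eqref{eq:mean}. They vanish on boxes of volume zero. For each remaining pair $P,\widetilde P$, Lemma~\ref{lem:box} applies with $T=CFw^{\beta/d}$, and its error is at most $CFw^{\kappa(1+\beta/d)-1}\le CFw^{-1/20}$. Together with Lemma~\ref{lem:push}(iii), this gives
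\[
\max\big(\Lb(P),c_dW(P)\big)\le\min\big(\Lb(\widetilde P),c_dW(\widetilde P)\big)+CFw^{-1/20}.
\]
The errors form a geometric series, and the boxes $\widetilde P$ are ordered. Summing over all the arcs,
\[
c_d\sum W(P)\le\Lb(B)+CF,\qquad\sum\Lb(P)\le c_dW(B)+CF.
\]
The first bound holds for every curve, which proves the first claim. For the second claim take the curve to be a geodesic, so that $L(B)=\sum L(P)\le\sum\Lb(P)+C\log(2F)Y(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=\rho_n$, $D=1/\rho$ and $\lambda(x)=n_\pm\rho^df(\rho x)$. By concavity, $m(\rho t)\le(1+t)m(\rho)$ and $m(\rho)\ge\rho\,m(1)$. Also $n_\pm\rho^d\le2/m(\rho)$ and $f\le|\Omega|^{-1}+m(\operatorname{diam}\Omega)$. Hence $\lambda$ satisfies \eqref{eq:scaled}, and
\begin{equation}\label{eq:D}
D=n^{1/d}\eps_n\ge cn^{1/(d+1)}.
\end{equation}
Fix a box $B\subset[0,RD]^d$. Every monotone curve in $B$ can be cut into arcs that lie in distinct cubes of $\cQ$. An arc that misses $G$ carries no energy and no Poisson point. By Lemma~\ref{lem:whitney}(ii) and the first part of Lemma~\ref{lem:cube},
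\[
c_dW(B)\le\Lb(B)+CD.
\]
Cutting a geodesic in the same way, and using the second part, gives
\[
L(B)\le c_dW(B)+CD+C\sum_Q\log(2F_Q)\,Y(Q),
\]
where the sum is over the cubes of the arcs. The variables $Y(Q)$ are independent. By Lemma~\ref{lem:Y} with $T=CF_Q^{1+1/d}$, they satisfy $\|Y(Q)\|\le CF_Q^{3/4}\log(2F_Q)$. The cubes of a given side $F$ along a monotone curve form a sequence of total length at most $CD/F$ in their own grid. Applying Lemma~\ref{lem:paths} for each $F$, we get
\[
\Lb(B)\le c_dW(B)+CD+C\sum_{F=1,2,4,\dots}\frac DF\,F^{3/4}\log^2(2F)\le c_dW(B)+CD.
\]
Thus $|\Lb-c_dW|\le CD$ on all boxes. By Lemma~\ref{lem:Y}, $Y([0,RD]^d)\le Cn^{1/(2d)}\log^2n$ with probability at least $1-n^{-k-1}$. Since $d\ge2$, this is $o(D)$ by \eqref{eq:D}. We conclude by \eqref{eq:sandwich}, after dividing by $n^{1/d}$.
\end{proof}

\subsection{Positive densities on the cube}

\begin{definition}
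An exponent $\chi\in(0,1)$ is \emph{admissible} if for each $k$ there is $C$ such that
\[
\P\big(|\Lambda(S)-c_dS|>CT^\chi(\log T)^{1-\chi}\big)\le T^{-k}\qquad\text{for } T\ge2,\ 0\le S\le T.
\]
\end{definition}

By \eqref{eq:bdj}, $\chi_2=\frac13$ is admissible in the plane. By Theorem~\ref{thm:power}, some $\chi_d<\frac12$ is admissible for each $d\ge3$. The net makes the estimate uniform. If $\chi$ is admissible, $\lambda$ is constant and $\lambda|Q|\le T^k$, then with probability at least $1-T^{-k}$,
\begin{equation}\label{eq:unif}
|L(P)-c_dW(P)|\le C_kT^\chi(\log T)^{1-\chi}\qquad\text{for all } P\subset Q\text{ with } W(P)\le T.
\end{equation}
The next proof works for every admissible exponent, so any further progress on uniform samples carries over to Theorem~\ref{thm:positive}.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $\chi=\chi_d$ and $\lambda=n_\pm f$. Put
\[
w^2=(n^{-1/d}\log n)^\theta,\qquad r=c_1w^{(2-\alpha)/\alpha},\qquad T=C_1n^{1/d}r,\qquad E=Tw^2.
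\]
By the definition of $\theta$, we have $T\ge n^c$ and $T^\chi(\log T)^{1-\chi}\le CE$. Below, every event has probability at least $1-n^{-k'}$, where $k'$ is as large as we wish and the constants depend on it.

Fix a box $P$ of positive volume with sides at most $r$, and use the coordinates of Lemma~\ref{lem:flat}. Comparing total masses shows that $2S\le T$ if $C_1$ is large. We claim that
\begin{equation}\label{eq:onebox}
|L(P)-c_dS|\le CE.
\end{equation}

For the upper bound, apply \eqref{eq:unif} to the constant intensities $S^de^{t^2/8}$, for the $O(\log n)$ values $t=2^iw\le2$, $i\ge0$. Take the least such $t$ for which a longest chain lies in $\{\osc\le t\}$. By \eqref{eq:psi}, this chain belongs to the process with intensity $S^de^{t^2/8}$. If $t=w$, its length is at most $c_dS(1+w^2)+CE$. Otherwise it has a point with $\osc>t/2$, and by \eqref{eq:detour} its length is at most
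\[
c_dSe^{t^2/(8d)}\Big(1-\frac{t^2}{8d}\Big)+CE\le c_dS+CE.
\]

For the lower bound, let $C_2$ be a large constant. We may assume that $S\ge C_2E$. Set $t=(C_2E/S)^{1/2}\in[w,1]$, and apply \eqref{eq:unif} to the constant intensity $S_1^d$, where $S_1=Se^{-t^2/(8d)}$. A longest chain of this process has at least $c_dS_1-CE$ points. A chain with a point where $\osc>t$ has at most $c_dS_1(1-t^2/(2d))+CE$ points, which is fewer if $C_2$ is large. So a longest chain stays in $\{\osc\le t\}$. By \eqref{eq:psi} it belongs to the original process, and \eqref{eq:onebox} follows.

By Lemma~\ref{lem:flat}, \eqref{eq:onebox} gives $|L(P)-c_dW(P)|\le CE$. Using the net, we obtain this simultaneously for all boxes with sides at most $r/2$. Every monotone curve in the cube can be cut into at most $C/r$ arcs that span such boxes. Doing so for a geodesic of $[0,x]$, and for a nearly optimal curve in $[0,x]$, gives
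\[
\sup_x|L([0,x])-c_dW([0,x])|\le CE/r\le Cn^{1/d}w^2.
\]
The theorem follows from \eqref{eq:sandwich}.
\end{proof}

\section{Demonstrations of optimality}\label{sec:ex}

We prove the four parts of Theorem~\ref{thm:sharp} in turn.

\begin{proof}[Proof of (i)]
For $j\ge1$, let $I_j$ be the segment from $4^{-j}\one$ to $z^j=2\cdot4^{-j}\one$. For a small $\delta\in(0,1)$, set
\[
\phi_{n,j}(x)=m(\rho_n)\big(\delta-\dist(x,I_j)/\rho_n\big)_+.
\]
By concavity, $\phi_{n,j}$ has modulus $m$. We make it a probability density by adding a multiple of a fixed Lipschitz density supported in $[\frac34,1]^d$. The result has modulus $Cm$.

The segment $I_j$ gives $n^{1/d}U(z^j)\ge4^{-j}\delta^{1/d}/\rho_n$. For large $n$, the expected number of samples below $z^j$ is at most $C4^{-j}\delta^d/\rho_n$. This bound tends to infinity, so $u_n(z^j)$ is at most twice the bound with probability tending to $1$. If $\delta$ is small in terms of $d$, then
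\begin{equation}\label{eq:tube}
\P(\Err_n\ge c4^{-j}\eps_n)\to1.
\end{equation}
Taking $j=1$ proves the first claim.

For the second, start from $\sum_j\phi_{n_j,j}$, with $n_j$ increasing rapidly. The supports are then disjoint, so the sum has modulus $m$. The terms with index less than $j$ vanish below $z^j$. Since $\int\phi_{n,l}\to0$ as $n\to\infty$, we can arrange that, with probability at least $1-2^{-j}$, none of the first $n_j$ samples falls in the support of a later term. We can also arrange that the event in \eqref{eq:tube} then holds for $n=n_j$ with probability at least $1-2^{1-j}$, and that $a_{n_j}\le8^{-j}\eps_{n_j}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $z=(1,\dots,1,\eta)$ with $\eta=\delta n^{-1/(d+1)}$. The open segment from $0$ to $z$ lies in the polytope, where $f\ge1$. So $n^{1/d}U(z)\ge\delta^{1/d}n^{1/(d+1)}$.

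Every sample below $z$ has $|x_1-x_2|<\eta$. Imposing the order only on the $d-1$ coordinates other than $x_2$, we see that the expected number of chains of $j$ samples below $z$ is at most $(Cn\eta^2)^j/(j!)^{d-1}$. Hence, with probability tending to $1$,
\[
u_n(z)\le C(n\eta^2)^{1/(d-1)}=C\delta^{2/(d-1)}n^{1/(d+1)}.
\]
Since $2/(d-1)>1/d$, the claim follows for small $\delta$.
\end{proof}

\begin{proof}[Proof of (iii)]
By \eqref{eq:sandwich} we may work with $\lambda=1$ on $[0,T]^2$, where $T=\sqrt{n_-}$. For $t_j=jT^{-1/6}\in[0,\frac12]$, let $x^j=\frac T2(e^{t_j},e^{-t_j})$ and $P_j=[x^j/2,x^j]$. Cut the diagonal of $P_j$ into $N$ equal parts. By the Tracy--Widom limit, each of the boxes that they span has $L\ge T/(2N)+(T/(4N))^{1/3}$ with probability bounded below. Taking $N=\lfloor c\log T\rfloor$ with $c$ small, we get
\begin{equation}\label{eq:lucky}
\P\big(L(P_j)\ge T/2+cT^{1/3}(\log T)^{2/3}\big)\ge T^{-1/12}.
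\end{equation}
By \eqref{eq:unif} and \eqref{eq:detour}, with probability at least $1-T^{-10}$ each $L(P_j)$ is attained by a chain within $T^{3/4}$ of the diagonal of $P_j$. These diagonals are at least $cT^{5/6}$ apart, so the chain lengths restricted to these neighborhoods are independent. There are about $T^{1/6}/2$ of them. Hence the event in \eqref{eq:lucky} occurs for some $j$ with probability tending to $1$.

By the lower tail in \eqref{eq:bdj}, with probability tending to $1$ we have $L([0,x^j/2])\ge T/2-C(T\log T)^{1/3}$ for all $j$. As $2W([0,x^j])=T$, concatenation proves the claim.
\end{proof}

In the last example the density confines long chains to a strip. The exponent agrees with the cost of strict confinement found by Dey, Joseph and Peled~\cite{DJP}.

\begin{proof}[Proof of (iv)]
Use the coordinates $t=(x_1+x_2)/2$ and $y=(x_1-x_2)/2$. After dilation, the intensity $n_+f$ becomes $\lambda=1-|y/T|^\alpha$ on $[0,T]^2$, with $T$ comparable to $\sqrt n$. Here $W([0,T\one])=T$. Let $s=\log T$. Since $\alpha<2$, we can choose $\sigma$ comparable to $T^{\alpha/(2+2\alpha)}s^5$ with $T/\sigma^3$ an integer. Put
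\[
\ell=\sigma^3,\qquad\ell_1=\ell s^{-4},\qquad\ell_0=\ell s^{-8},\qquad h=\sigma^2s^{-3}.
\]
Then
\begin{equation}\label{eq:scales}
h^2/\ell_1+\ell_1^{1/3}s=o(\sigma),\qquad h^2/\ell_0=\sigma s^2,\qquad\ell_0(h/T)^\alpha\ge c\sigma s^2.
\end{equation}
We work on the event that \eqref{eq:unif} holds in $[-T,2T]^2$, at the scales $3\ell$ and $\ell_1$, for the constant intensities $1$ and $\lambda'=1-(h/(2T))^\alpha$. Its complement contributes $o(1)$ to all the expectations below, by the Cauchy--Schwarz inequality.

Consider the arc of the geodesic for $\lambda$ with $j\ell\le t\le(j+1)\ell$, and let it run from $a$ to $b$. Let $p=(j\ell-\ell_1)\one$ and $p'=((j+1)\ell+\ell_1)\one$. We claim that
\begin{equation}\label{eq:ridge}
L_\lambda([a,b])\le L_1([p,p'])-4\ell_1+o(\sigma).
\end{equation}
If $|y|\le h$ at both $a$ and $b$, then $L_1([p,a])$ and $L_1([b,p'])$ are at least $2\ell_1-o(\sigma)$, by \eqref{eq:scales}. Superadditivity gives \eqref{eq:ridge}.

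Otherwise, say $|y|>h$ at $a$, and follow the arc for time $\ell_0$. If $|y|\ge h/2$ throughout, the chain points on this piece belong to the process with intensity $\lambda'$. If not, $y$ changes by $h/2$ within time $\ell_0$. Cutting the arc at the end of this piece or of this change, and using \eqref{eq:unif} and \eqref{eq:scales}, we find in both cases that
\[
L_\lambda([a,b])\le2\ell-c\sigma s^2+C\sigma s.
\]
Since $L_1([p,p'])\ge2\ell+4\ell_1-C\sigma s$, this proves \eqref{eq:ridge} again.

The Tracy--Widom mean is negative, so $\E L_1([p,p'])\le2\ell+4\ell_1-c\sigma$. Summing \eqref{eq:ridge} over the $T/\ell$ arcs and taking expectations gives
\[
\E L_\lambda([0,T\one])\le2T-cT/\sigma^2\le2T-cT^{1/(1+\alpha)}s^{-10}.
\]
The claim follows from \eqref{eq:sandwich}.
\end{proof}

\end{document}
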